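# Optimal Memory Manipulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A persuader chooses how likely a Bayesian decision-maker is to recall each kind of memory, and wants his posterior to reach a threshold $\bar p$. We solve for her optimal choice when memory is Poisson and abundant and the strongest signal, with likelihood ratio $1/\Lambda$, is unfavorable to her (ties allowed). Under a uniform prior, she can do better than the truth if and only if $\bar p+\bar p^{\Lambda}<1$. In that case the optimal manipulation suppresses every favorable memory and leaves only the most damaging one retrievable. The solution rests on a sharp inequality between the two errors of a likelihood-ratio test, valid for any number of independent signals of bounded strength. For every prior, this inequality determines exactly when manipulation beats the truth. We apply the results to monopoly pricing and to elections.

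## 1 Introduction

Beliefs depend on which experiences come to mind, and advertisers and politicians try to influence which ones do. Leung (2026) models this as a change in the probabilities with which a Bayesian decision-maker (DM) retrieves his signals. He studies manipulations that promote favorable memories and suppress unfavorable ones, and compares them with uniform recall. They leave the average posterior unchanged and thicken its far right tail.

That comparison leaves open the two basic questions of a theory of persuasion: how much can the persuader achieve, and what should she do? Concavification does not answer them. Memories are retrieved independently, and each has bounded strength, so most Bayes-plausible distributions of beliefs are out of reach. This paper answers both questions for a persuader who needs the posterior to reach a threshold.

Our first result identifies the constraint she faces. Bayes' rule alone allows her to win in the bad state with positive probability while never losing in the good state. With independent bounded evidence, false positives must be paid for with false negatives. We find the exact minimal rate of exchange, for every threshold and every bound on the evidence.

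Our second result gives the optimal manipulation. Suppose the prior is uniform, likelihood ratios lie in $[1/\Lambda,\Lambda]$, and the lower end is attained. The highest probability of reaching a threshold $\bar p>\frac12$ is

$$\frac12\max\left\{1,\ \Big(\frac{1-\bar p}{\bar p^{\Lambda}}\Big)^{1/(\Lambda-1)}\right\}.\tag{1}$$

Whenever this exceeds $\frac12$, the optimum runs in the opposite direction to the manipulations studied so far. The DM is allowed to retrieve only the worst evidence against the persuader, and he is persuaded when none comes to mind. The solution extends to every prior above $\frac12$. For symmetric binary signals, our third result solves the problem at all priors.

Our fourth result locates the source of the constraint. The value is the same for all large memories of predictable size. If memory size is sufficiently uncertain, manipulation can come arbitrarily close to unrestricted Bayesian persuasion.

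The first application (Section 5.1) finds the prices at which a seller gains from manipulating well-stocked memories. The second (Section 5.2) characterizes the electorates that a politician can carry in both states.

**Related Literature.** The model is that of Leung (2026), which builds on work on memory-based beliefs (Bordalo et al., 2023; Enke et al., 2024). The inference from failed retrieval (Schwarz et al., 1991) is what makes manipulation backfire in his analysis. Here it is the persuader's best instrument.

The paper also belongs to the literature on constrained persuasion. Kamenica and Gentzkow (2011) provide the unconstrained benchmark, whose optimal signal uses conclusive bad news. In Brocas and Carrillo (2007), Che et al. (2023) and Ni et al. (2023), a sender with limited experiments can react to their results. Our persuader cannot. Di Tillio et al. (2021) study the informativeness of a selected sample.

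Mathematically, the closest work concerns extremal tails of independent sums under mean constraints. This includes Hoeffding (1956) and the recent solutions of Feige's conjecture (Fu et al., 2026), Samuels' conjecture (Ling, 2026), and the i.i.d. problem (Chi et al., 2026). Those results bound a sum under one measure, whereas we compare the tails of a product under two. Reducing to two-point laws and using optimality conditions at an extremal law are standard in that literature. We also use the Margulis–Russo formula for pivotal variables (Russo, 1981). Our Lemma 2 is a two-state relative of the gamma-median bounds of Chen and Rubin (1986).

## 2 A Model of Optimal Memory Manipulation

The state is $\omega\in\{0,1\}$, with prior $\mu=\Pr(\omega=1)\in(0,1)$. Leung (2026) takes $\mu=\frac12$. We write $\Pr_\omega$ and $E_\omega$ when conditioning on the state. The DM has stored $M\sim\text{Poisson}(\lambda)$ signals, drawn independently from a density $f_\omega$. Let $\ell(s)=\log[f_1(s)/f_0(s)]$, and fix $\Lambda=e^a>1$.

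**Assumption 1 (Bounded evidence).** $|\ell(s)|\le a$ for every $s$.

**Assumption 2 (A worst memory).** Signals with $\ell(s)=-a$, called *worst signals*, have positive probability.

Both assumptions hold for every informative finite signal structure that is symmetric across states. We maintain them throughout, although the upper bounds in Propositions 1 and 2 use only the first.

A *manipulation* is any measurable function $r(s)\in[0,1]$. Each stored signal $s$ is retrieved independently with probability $r(s)$. The DM knows $r$ and sees only the recalled set $\mathscr M_r$. This set is a Poisson process with intensity $\lambda rf_\omega$, so its log-likelihood ratio is

$$L=\sum_{s\in\mathscr M_r}\ell(s)-\lambda\int r(s)\,[f_1(s)-f_0(s)]\,ds.\tag{2}$$

The DM is persuaded if his posterior is at least $\bar p\in(\mu,1)$. Equivalently,

$$L\ge x\equiv\operatorname{logit}\bar p-\operatorname{logit}\mu>0.$$

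Let $\alpha=\Pr_0(L\ge x)$ and $\beta=\Pr_1(L<x)$ be the probabilities of a false positive and a false negative. The persuader maximizes

$$V=\mu(1-\beta)+(1-\mu)\alpha.$$

Let $V^*$ be the supremum of $V$ over $r$ and $\lambda$. Only the product $\lambda r$ matters, so $V^*$ is the limit of her optimal payoff as memory grows. There are two benchmarks. Unmanipulated recall reveals the state as $\lambda\to\infty$ and yields $\mu$, the value of *the truth*. Unrestricted Bayesian persuasion yields $\mu/\bar p$.

One family of manipulations plays a central role. For an integer $j\ge0$, the *tolerance-$j$ rule* retrieves only worst signals, with an expected number in state 0 of

$$\nu_j=\frac{x+ja}{1-1/\Lambda}.$$

If $N$ signals are recalled, then $L=x+(j-N)a$, so the DM is persuaded exactly when $N\le j$. We call the case $j=0$ the *silence rule*. It gives

$$1-\beta=e^{-x/(\Lambda-1)},\qquad \alpha=e^{-x\Lambda/(\Lambda-1)}.\tag{3}$$

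## 3 Simple Example

Suppose signals are binary and match the state with probability $\frac23$, so $\Lambda=2$. Let $\mu=\frac12$ and $\bar p=0.55$.

**(i) Favorable recall can barely beat the truth.** Let only favorable signals be retrieved, at the highest rate at which a single one still persuades. The DM recalls at least one with probability $1-(11/18)^2$ in state 1 and $7/18$ in state 0. Thus $V\approx0.508$.

**(ii) Unfavorable recall does much better.** Under the silence rule the DM recalls nothing, and is persuaded, with probability $9/11$ in state 1 and $(9/11)^2$ in state 0. Thus $V\approx0.744$. The rule is feasible as soon as $\lambda\ge0.61$.

**(iii) The gain ends at a finite threshold.** For general $\bar p$, the silence rule yields $(1-\bar p)/(2\bar p^2)$. This exceeds $\frac12$ exactly when $\bar p<(\sqrt5-1)/2\approx0.618$.

The next section shows that no manipulation beats the better of the silence rule and the truth. This holds for any signal structure with $\Lambda=2$ and any $\lambda$.

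## 4 Main Results

Define

$$c=\frac{a-1+1/\Lambda}{\Lambda-1-a},\qquad \gamma(x)=\min\big\{e^{x/(\Lambda-1)}-1,\ c\big\},\qquad x_\Lambda=(\Lambda-1)\log(1+c).$$

The two terms in the minimum cross at $x_\Lambda$.

**Proposition 1 (The price of a false positive).** *Let $x>0$.*

*(i) **Independent evidence.** Let $L$ be the log-likelihood ratio of finitely many conditionally independent signals. Suppose that each signal's log-likelihood ratio takes values in some interval of length $a$. Then*

$$\Pr\nolimits_1(L<x)\ \ge\ \gamma(x)\,e^x\Pr\nolimits_0(L\ge x).\tag{4}$$

*(ii) **Manipulated memory.** Inequality (4) holds for the log-likelihood ratio (2), for every $\lambda$ and $r$.*

*(iii) **Sharpness.** The ratio $\beta/(e^x\alpha)$ equals $e^{x/(\Lambda-1)}-1$ under the silence rule. It tends to $c$ under the tolerance-$j$ rule as $j\to\infty$. Hence $\gamma(x)$ is the best constant for every $x$ and $\Lambda$.*

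The proof examines a worst violation of (4). Its first-order conditions determine how often each signal is pivotal for the DM's decision. We embed the two states as the points $t=0$ and $t=1$ of an exponential family. Then $\alpha$ is an integral of pivotal probabilities over $t<0$, and $\beta$ is the same integral over $t>1$. Overshooting the threshold can only shrink the first integral relative to the second. What remains can be compared with a Poisson stream of worst signals.

**Proposition 2 (Optimal manipulation).**

*(i) **Upper bound.** Every manipulation satisfies*
$$V\le\max\Big\{\mu,\ \frac{\mu}{\bar p\,(1+\gamma(x))}\Big\}.$$

*(ii) **When manipulation beats the truth.** $V^*>\mu$ if and only if $\bar p\,(1+\gamma(x))<1$. Otherwise $V^*=\mu$.*

*(iii) **Silence is uniquely optimal.** If $V^*>\mu$ and $x\le x_\Lambda$, then*
$$V^*=\frac{\mu}{\bar p}\,e^{-x/(\Lambda-1)}.$$
*The silence rule attains this value whenever $\lambda\Pr_0(\ell=-a)\ge\nu_0$. No other manipulation attains it, up to null sets and the recall of uninformative signals.*

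*(iv) **Complete solution for $\mu\ge\frac12$.** If $\mu\ge\frac12$ and $V^*>\mu$, then $x<x_\Lambda$. In particular, $V^*$ is given by (1) when $\mu=\frac12$.*

The intuition has two parts. First, a posterior strictly above $\bar p$ wastes evidence. Retrievable favorable memories always cause such waste, because the DM may recall more of them than necessary. Under the silence rule, every persuaded DM is exactly at the threshold. Second, silence is informative only if bad news sometimes arrives, including in the good state. The worst signal makes silence convincing with the fewest such mistakes.

The loss from these mistakes grows with the threshold, until the truth does better. Let $p_\Lambda$ be the root of

$$p+p^\Lambda=1.\tag{5}$$

Under a uniform prior, the posterior can reach $\bar p$ with probability greater than one half exactly when $\bar p<p_\Lambda$. So although manipulation cannot move the mean belief, it can move the median belief as far as $p_\Lambda$.

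For priors below $\frac12$, it can pay to tolerate some bad memories. With the signals of the simple example, favorable memories remain useless.

**Proposition 3 (Binary signals at every prior).** *Suppose $\ell$ takes only the values $\pm a$. For every prior and threshold, every manipulation is weakly outperformed by a tolerance-$j$ rule, possibly with a larger $\lambda$. Hence*
$$V^*=\sup_{j\ge0}\Big\{\mu\Pr\big(\mathrm{Poisson}(\nu_j/\Lambda)\le j\big)+(1-\mu)\Pr\big(\mathrm{Poisson}(\nu_j)\le j\big)\Big\}.$$

Finally, we replace the Poisson law by other memory-size distributions. As before, the DM knows the distribution, and it is independent of the state.

**Proposition 4 (Memory size).** *Suppose there are finitely many signal realizations, all informative.*

*(i) **Predictable size.** If the memory sizes $M_n$ satisfy $M_n/n\to1$ in probability, the optimal payoff converges to $V^*$.*

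*(ii) **Uncertain size.** For every $\varepsilon>0$, some finitely supported memory-size distribution and some manipulation give $V>\mu/\bar p-\varepsilon$.*

Part (i) covers large deterministic and binomial memories. Part (ii) shows that some restriction on memory size is necessary. Beyond Bayes' rule, what protects the DM is knowing roughly how much he has stored.

### 4.1 Discussion

**Limited control of recall.** The upper bounds hold for every $r$, so they survive any floor or ceiling on retrieval probabilities. Attaining them requires full suppression.

**Continuous signals.** Suppose $-a$ is the essential infimum of $\ell$ but not an atom. Retrieve only signals with $\ell\le-a+\varepsilon$, at the rate that gives empty recall the log-likelihood ratio $x+ja$. Recalling at most $j$ signals then persuades. As $\varepsilon\to0$, the probabilities of this event converge to those under the tolerance-$j$ rule. The values in Proposition 2 are therefore unchanged.

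**Relation to the tail results.** Leung (2026) fixes the memory distribution, lets $\bar p\to1$, and compares favorable manipulation with partial uniform recall. Both payoffs then tend to zero. We fix $\bar p$ and let memory be abundant, so the two sets of results are consistent.

**What remains open.** Suppose signals are not binary, $\mu<\frac12$, $x>x_\Lambda$ and $\bar p<1/(1+c)$. We show that manipulation beats the truth and bound its value, but we do not find the optimum. If the strongest signal is strictly favorable, we obtain only the upper bounds.

## 5 Applications

Both applications use the uniform prior.

### 5.1 Application 1: Monopoly Pricing

A product is worth $v_H$ in state 1 and $v_L<v_H$ in state 0. At a posted price $P$, the consumer's threshold is $\bar p=(P-v_L)/(v_H-v_L)$.

**Corollary 1.** *For $P\in\big(\frac{v_L+v_H}2,v_H\big)$, the supremum of demand over manipulations is (1). It exceeds full-information demand if and only if $P<v_L+p_\Lambda(v_H-v_L)$.*

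With abundant memories, manipulation is thus valuable only at moderate prices. There, the best campaign prompts consumers to search their memories for a serious product failure.

### 5.2 Application 2: Elections

A continuum of voters share a threshold $\bar p>\frac12$, and their memories are independent given the state. A politician's vote share is then $1-\beta$ in state 1 and $\alpha$ in state 0. She needs a share of at least $q\in[\frac12,1)$.

**Corollary 2.** *With abundant memory, some manipulation wins in both states if and only if*
$$\frac{\bar p}{1-\bar p}\le q^{-(1-1/\Lambda)}.$$

With unrestricted private signals, the right-hand side would be $q^{-1}$. For a simple majority and $\Lambda=2$, the most demanding electorate she can always carry has $\bar p\approx0.586$, compared with $\frac23$ under unrestricted signals.

## 6 Conclusion

A persuader who controls recall faces a constraint beyond Bayes plausibility: success in the bad state forces failure in the good state, at a rate set by the strength of individual memories. We have found this rate exactly. Under a uniform prior it leaves her two options. If the audience is demanding, she can do no better than let it learn the truth. Otherwise she should direct its memory toward the strongest evidence against her, and persuade those who fail to find any.

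## References

Barbour, A. D. and P. Hall (1984). On the rate of Poisson convergence. *Mathematical Proceedings of the Cambridge Philosophical Society* 95, 473–480.

Bordalo, P., J. Conlon, N. Gennaioli, S. Kwon and A. Shleifer (2023). Memory and probability. *Quarterly Journal of Economics* 138, 265–311.

Brocas, I. and J. Carrillo (2007). Influence through ignorance. *RAND Journal of Economics* 38, 931–947.

Che, Y.-K., K. Kim and K. Mierendorff (2023). Keeping the listener engaged: A dynamic model of Bayesian persuasion. *Journal of Political Economy* 131, 1797–1844.

Chen, J. and H. Rubin (1986). Bounds for the difference between median and mean of gamma and Poisson distributions. *Statistics & Probability Letters* 4, 281–283.

Chi, C., S. Sun and Y. Wang (2026). A proof of the Erdős matching conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables. arXiv:2610.16203.

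Di Tillio, A., M. Ottaviani and P. N. Sørensen (2021). Strategic sample selection. *Econometrica* 89, 911–953.

Enke, B., F. Schwerter and F. Zimmermann (2024). Associative memory, beliefs and market interactions. *Journal of Financial Economics* 157, 103853.

Fu, W., Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou (2026). Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. *Annals of Mathematical Statistics* 27, 713–721.

Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101, 2590–2615.

Leung, B. T. K. (2026). Memory manipulation. arXiv:2610.29847.

Ling, Z. (2026). On Samuels' conjecture. arXiv:2608.18392.

Ni, B., W. Shen and P. Tang (2023). Sequential persuasion using limited experiments. arXiv:2303.10619.

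Russo, L. (1981). On the critical percolation probabilities. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 56, 229–237.

Schwarz, N., H. Bless, F. Strack, G. Klumpp, H. Rittenauer-Schatka and A. Simons (1991). Ease of retrieval as information: Another look at the availability heuristic. *Journal of Personality and Social Psychology* 61, 195–202.

## A Proofs

### A.1 Two Auxiliary Lemmas

Let

$$w=\frac{1-1/\Lambda}{a}\in(1/\Lambda,1),\qquad k(t)=\Lambda^{-t}-1+t(1-1/\Lambda),\qquad C(h)=\frac{e^{-h}-1+h}{e^h-1-h}.$$

The function $k$ is strictly convex, with $k(0)=k(1)=0$ and $k'(t)=a(w-\Lambda^{-t})$. In the variable $y=\Lambda^{-t}$, it equals $y-1-w\log y$. Also,

$$c=C(a)=\frac{1-w}{\Lambda w-1},\qquad\text{so}\qquad\frac{1+c\Lambda}{1+c}=\frac1w.\tag{A.1}$$

**Lemma 1.** *On $(0,\infty)$, $\log C$ is strictly concave and $e^hC(h)$ is strictly increasing. Moreover, $C(0+)=1$ and $c>1/\Lambda$.*

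*Proof.* Write $P=e^h-1-h$ and $R=e^{-h}-1+h$. Differentiation gives
$$(\log C)''=\frac{e^hR}{P^2}-\frac{e^{-h}P}{R^2}.$$
This is negative if and only if $e^{-h/3}P>e^{h/3}R$. With $v=h/3$,
$$e^{-h/3}P-e^{h/3}R=2\cosh v\,(2\sinh v+\tanh v-3v).$$
The last factor vanishes at 0. Its derivative $2\cosh v+\cosh^{-2}v-3$ is positive for $v>0$ by the AM–GM inequality. This proves strict concavity.

The concave function $h+\log C(h)$ tends to $+\infty$, so it is strictly increasing. Taylor expansion gives $C(0+)=1$, and hence $\Lambda c>1$. ∎

**Lemma 2.** *Let $0<x\le x_\Lambda$, $\kappa=e^{x/(\Lambda-1)}-1$ and $\nu_0=x/(1-1/\Lambda)$. Define*
$$J_-(m)=\int_{-\infty}^0e^{(x-a)t-mk(t)}\,dt,\qquad J_+(m)=\int_1^\infty e^{(x-a)t-mk(t)}\,dt.$$

*(i) If $0<m<\nu_0$, then $amJ_-(m)<1$.*

*(ii) If $m\ge\nu_0$, then $J_+(m)\ge\kappa e^xJ_-(m)$.*

*(iii) $x_\Lambda<a$ and $ce^{x_\Lambda}>1$.*

*Proof.* Substitute $y=\Lambda^{-t}$. Then $amJ_-(m)$ and $amJ_+(m)$ are the integrals of
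$$me^{-m(y-1)}y^{(m-\nu_0)w}$$
over $(1,\infty)$ and $(0,1/\Lambda)$, respectively. This proves (i). At $m=\nu_0$ the two integrals equal $1$ and $\kappa e^x$, so (ii) holds there with equality.

For $\tau\ge0$, let $t_-\le0$ and $t_+\ge1$ solve $k(t)=\tau$. The quantity $h=a(t_+-t_-)$ increases with $\tau$ from $a$ to $\infty$. The equation $k(t_-)=k(t_+)$ gives
$$\Lambda^{-t_+}=\frac{wh}{e^h-1},\qquad \Lambda^{-t_-}=\frac{whe^h}{e^h-1},\qquad\frac{|k'(t_-)|}{k'(t_+)}=e^hC(h).$$
Changing variables to $\tau$ in both integrals,
$$J_+(m)-\kappa e^xJ_-(m)=\int_0^\infty e^{-m\tau}\,\frac{e^{(x-a)t_-}}{|k'(t_-)|}\,\Big[e^{xh/a}C(h)-\kappa e^x\Big]\,d\tau.\tag{A.2}$$

The function $e^{xh/a}C(h)$ is strictly log-concave by Lemma 1. Since (A.2) vanishes at $m=\nu_0$, the bracket takes both signs. At $h=a$ it equals $e^x(c-\kappa)\ge0$. It is therefore nonnegative up to some $\tau_0$ and negative afterwards.

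Raising $m$ from $\nu_0$ multiplies the integrand by $e^{-(m-\nu_0)\tau}$. This factor is at least $e^{-(m-\nu_0)\tau_0}$ where the bracket is positive, and at most that number where it is negative. This proves (ii).

For (iii), take $x=x_\Lambda$, so that the bracket vanishes at $h=a$. If $x\ge a$, the bracket is increasing by Lemma 1. If $ce^x\le1=C(0+)$, it is decreasing on $[a,\infty)$ by log-concavity. In either case it could not take both signs. ∎

### A.2 Proof of Proposition 1

**Part (i).** Suppose that (4) fails.

*Step 1 (Reduce to a worst binary example).* Let $Z_i$ be the likelihood ratio of signal $i$, and let $Z=\prod_iZ_i$. The left side of (4) minus the right side equals
$$E_0\big[Z\,\mathbf 1\{Z<e^x\}-\gamma(x)e^x\,\mathbf 1\{Z\ge e^x\}\big],$$
which is linear in the law of each $Z_i$. Every mean-one law on an interval is a mixture of mean-one laws supported on at most two points of that interval (see Ling, 2026, Section 2.1). So (4) also fails for some binary signals.

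Represent these by independent $B_i\in\{0,1\}$, with $\pi_i=\Pr_0(B_i=1)$ and weights $u_i\in(0,a]$, so that
$$L=S-\sum_i\log\psi_i(1),\qquad S=\sum_iu_iB_i,\qquad\psi_i(t)=1-\pi_i+\pi_ie^{tu_i}.$$
The event $\{L\ge x\}$ has the form $A=\{S\ge b\}$. For real $t$, let $\Pr_t$ make the $B_i$ independent with success probabilities $\pi_i(t)=\pi_ie^{tu_i}/\psi_i(t)$. The two states correspond to $t=0$ and $t=1$.

Now hold $b$ and the $u_i$ fixed, and let $\pi$ range over the unit cube. Set $x(\pi)=b-\sum_i\log\psi_i(1)$, and extend $\gamma$ to $x\le0$ by the same formula. Choose $\pi$ to maximize the continuous function
$$\Psi(\pi)=\gamma(x(\pi))\,e^{x(\pi)}\Pr\nolimits_0(A)-\Pr\nolimits_1(A^c).$$
From now on $x$, $\alpha$ and $\beta$ refer to this maximizer, and $\kappa=\gamma(x)$. The maximum is positive, so
$$x>0,\qquad\alpha>0,\qquad0<\kappa\le c,\qquad\beta<\kappa e^x\alpha.\tag{A.3}$$

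Coordinates with $\pi_i\in\{0,1\}$ are constant, and we absorb them into $b$. The event $A$ is not certain, because $E_0e^L=1$ and $x>0$. Hence at least one coordinate remains. Moreover, $\Pr_t(A)$ tends to 0 as $t\to-\infty$ and to 1 as $t\to\infty$.

*Step 2 (Express both errors through pivotal signals).* Let $K(t)=\log E_0e^{tL}$. This function is strictly convex, with $K(0)=K(1)=0$. Write $S_{-i}=S-u_iB_i$, and define
$$D_i=\{S_{-i}<b\le S_{-i}+u_i\},\qquad H_i(t)=E_0\big[e^{t(S_{-i}+u_i-b)}\,\mathbf 1_{D_i}\big].$$
The overshoot $S_{-i}+u_i-b$ is nonnegative on $D_i$, so $H_i$ is nondecreasing. Since $\prod_i\psi_i(t)=e^{K(t)+t(b-x)}$,
$$\Pr\nolimits_t(D_i)=e^{tx-K(t)}\,e^{-tu_i}\,\psi_i(t)\,H_i(t).$$
The probability of $A$ is affine in the success probability of $B_i$, with slope equal to the probability of $D_i$. By the chain rule,
$$\frac{d}{dt}\Pr\nolimits_t(A)=e^{tx-K(t)}\sum_i\frac{u_i\pi_i(1-\pi_i)}{\psi_i(t)}\,H_i(t),\tag{A.4}$$
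and
$$\frac{\partial\Pr_0(A)}{\partial\pi_i}=H_i(0),\qquad\frac{\partial\Pr_1(A)}{\partial\pi_i}=\frac{e^xH_i(1)}{\psi_i(1)},\qquad\frac{\partial x}{\partial\pi_i}=-\frac{e^{u_i}-1}{\psi_i(1)}.$$

The first-order conditions for $\Psi$ are therefore
$$\kappa\psi_i(1)H_i(0)+H_i(1)=\theta\alpha\,(e^{u_i}-1)\quad\text{for every }i,\tag{A.5}$$
where $\theta=\kappa+\gamma'(x)$. At the kink $x=x_\Lambda$, the function $\Psi$ is the minimum of two smooth functions, so some convex combination of their gradients vanishes. Then (A.5) holds with $\gamma'(x)$ replaced by one number between the two one-sided derivatives. In all cases,
$$\kappa\le\theta\le\frac{1+\kappa\Lambda}{\Lambda-1},\qquad\text{and }\theta=\kappa\text{ if }x>x_\Lambda.\tag{A.6}$$

By (A.5), the number $\theta\alpha(e^{u_i}-1)/(1+\kappa\psi_i(1))$ is a weighted average of $H_i(0)$ and $H_i(1)$. It thus bounds $H_i(t)$ from above for $t\le0$ and from below for $t\ge1$. Integrating (A.4),
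$$\alpha\le\theta\alpha\int_{-\infty}^0e^{tx-K}Q\,dt,\qquad\beta\ge\theta\alpha\int_1^\infty e^{tx-K}Q\,dt,\tag{A.7}$$
where
$$Q(t)=\sum_i\frac{u_i\pi_i(1-\pi_i)(e^{u_i}-1)}{(1+\kappa\psi_i(1))\,\psi_i(t)}.$$

*Step 3 (Eliminate the weights).* Define $\zeta\in(1,\Lambda)$ and $\sigma\in(0,1)$ by
$$\zeta=\Lambda^\sigma=\frac{1+\kappa\Lambda}{1+\kappa}.$$
Then $\Lambda-\zeta=(\Lambda-1)/(1+\kappa)$ and $\zeta-1=\kappa(\Lambda-\zeta)$. By (A.1) and $\kappa\le c$, we also have $\zeta\le1/w$. We claim that
$$Q(t)\ \ge\ (\Lambda-\zeta)\,\frac{K'(t)-K'(\sigma)}{\Lambda^t-\zeta}\quad\text{for }t\ge1,\tag{A.8}$$
and that the reverse inequality holds for $t\le0$.

We compare term by term and drop the index $i$. A coordinate contributes
$$\frac{u\pi(1-\pi)(e^{tu}-e^{\sigma u})}{\psi(t)\psi(\sigma)}$$
to $K'(t)-K'(\sigma)$. Its contribution to $Q(t)$ is the absolute value of this quantity multiplied by
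$$\rho=\frac{\psi(\sigma)}{1+\kappa\psi(1)}\cdot\frac{e^u-1}{|e^{tu}-e^{\sigma u}|}.$$
Concavity of $z\mapsto z^{u/a}$ gives
$$e^{\sigma u}\ge\frac{1+\kappa e^u}{1+\kappa}.\tag{A.9}$$
The first factor of $\rho$ is a ratio of affine functions of $\pi$, so it lies between its values at $\pi=0$ and $\pi=1$. By (A.9),
$$\frac1{1+\kappa}\le\frac{\psi(\sigma)}{1+\kappa\psi(1)}\le\frac{e^{\sigma u}}{1+\kappa e^u}.$$

We use the following fact. If both endpoints of an interval $I$ lie weakly to the right of the corresponding endpoints of $I'$, then $\int_Ie^{vu}dv\big/\int_{I'}e^{vu}dv$ is nondecreasing in $u$. Indeed, the logarithmic derivative of $\int_Ie^{vu}dv$ is the mean of the density proportional to $e^{vu}$ on $I$, which increases with each endpoint.

For $t\ge1$, apply the fact to $[\sigma,t]$ and $[0,1]$. Since $u\le a$,
$$\rho\ge\frac{e^u-1}{(1+\kappa)(e^{tu}-e^{\sigma u})}\ge\frac{\Lambda-1}{(1+\kappa)(\Lambda^t-\zeta)}=\frac{\Lambda-\zeta}{\Lambda^t-\zeta}.$$
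For $t\le0$,
$$\rho\le\frac{e^u-1}{(1+\kappa e^u)(1-e^{-\sigma u})}\cdot\frac{e^{\sigma u}-1}{e^{\sigma u}-e^{tu}}\le\frac1\kappa\cdot\frac{\zeta-1}{\zeta-\Lambda^t}=\frac{\Lambda-\zeta}{\zeta-\Lambda^t}.$$
Here (A.9) bounds the first factor, and the fact applied to $[0,\sigma]$ and $[t,\sigma]$ bounds the second. This proves the claim.

Put
$$G(t)=\frac{(\Lambda-\zeta)e^{tx}}{|\Lambda^t-\zeta|},\qquad\text{so that}\qquad G(0)=\frac1\kappa,\quad G(1)=e^x,\quad\frac{G'}{G}=x-a+\frac{a\zeta}{\zeta-\Lambda^t}.$$
For a function $F$ and a number $d$, define
$$I_-(F,d)=\int_{-\infty}^0e^{-F}(-F'-d)\,G\,dt,\qquad I_+(F,d)=\int_1^\infty e^{-F}(F'+d)\,G\,dt.$$
With $d_K=-K'(\sigma)$, inequalities (A.7) and (A.8) give
$$1\le\theta I_-(K,d_K),\qquad\beta\ge\theta\alpha\,I_+(K,d_K).\tag{A.10}$$
To contradict (A.3), it suffices to prove that
$$I_+(K,d_K)\ge\kappa e^xI_-(K,d_K).\tag{A.11}$$

*Step 4 (Compare with a stream of worst signals).* Let $m=K'(0)/k'(0)>0$ and $d_m=-mk'(\sigma)$. We claim that
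$$K\le mk\text{ on }(-\infty,0],\qquad K\ge mk\text{ on }[1,\infty),\qquad d_K\ge d_m\ge0.\tag{A.12}$$

The ratio
$$\frac{K''(t)}{k''(t)}=a^{-2}\sum_iu_i^2\,\pi_i(t)(1-\pi_i(t))\,\Lambda^t$$
is increasing, because its $i$th term has logarithmic derivative $a+u_i(1-2\pi_i(t))>0$. Hence $K'(t)-mk'(t)=\Delta(k'(t))$ for a convex function $\Delta$. By the choice of $m$, we have $\Delta(k'(0))=0$, where $k'(0)<0$. Jensen's inequality gives
$$\Delta(0)=\Delta\Big(\int_0^1k'\,dt\Big)\le\int_0^1\Delta(k'(t))\,dt=0.$$
By convexity, $\Delta\ge0$ to the left of $k'(0)$, and $\Delta\le0$ on $[k'(0),0]$. Because the last integral vanishes, $\Delta(k'(t_1))\ge0$ for some $t_1\in(0,1)$. By convexity again, $\Delta\ge0$ to the right of $k'(t_1)$.

Thus $K'\ge mk'$ outside $[0,1]$. Integrating from 0 and from 1 gives the first two claims. Finally, $k'(\sigma)=a(w-1/\zeta)\in[k'(0),0]$, so $\Delta(k'(\sigma))\le0$. This gives the third.

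*Step 5 (Locate $x$ and $m$).* For $F\in\{K,mk\}$, integration by parts gives
$$I_-(F,d)=\frac1\kappa-\int_{-\infty}^0e^{-F}(G'+dG)\,dt.\tag{A.13}$$
The boundary term at $-\infty$ vanishes because $F\ge0$ there and $x>0$. On $(-\infty,0]$ we have $G'>0$. By (A.12), it follows that
$$I_-(K,d_K)\le I_-(mk,d)<\frac1\kappa\qquad\text{for }0\le d\le d_m.\tag{A.14}$$
Now (A.10) forces $\theta>\kappa$, so $x\le x_\Lambda$ by (A.6). Hence $\kappa=e^{x/(\Lambda-1)}-1$, Lemma 2 applies, and $x<a$.

Since $mk'(t)+d_m=am(\Lambda^t-\zeta)/(\zeta\Lambda^t)$,
$$I_\pm(mk,d_m)=\frac{\Lambda-\zeta}{\zeta}\,amJ_\pm(m).\tag{A.15}$$
The upper bound on $\theta$ in (A.6) equals $\zeta/(\Lambda-\zeta)$. So (A.10), (A.14) and (A.15) give $1\le amJ_-(m)$. By Lemma 2(i), $m\ge\nu_0$.

*Step 6 (Conclude).* Since $x<a$, integration by parts also gives, for $F\in\{K,mk\}$,
$$I_+(F,d)=e^x+\int_1^\infty e^{-F}(G'+dG)\,dt.\tag{A.16}$$
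Take $d=\min\{d_m,a-x\}$. Then $G'+dG<0$ on $[1,\infty)$, so (A.12) yields
$$I_+(K,d_K)\ge I_+(K,d)\ge I_+(mk,d).$$
In view of (A.14), inequality (A.11) follows once we show $I_+(mk,d)\ge\kappa e^xI_-(mk,d)$. If $d=d_m$, this is (A.15) together with Lemma 2(ii).

Suppose instead that $d=a-x$. By (A.13) and (A.16), we need
$$\kappa\int_{-\infty}^0\frac{e^{tx-mk}}{(\Lambda^t-\zeta)^2}\,dt\ \ge\ \int_1^\infty\frac{e^{(t-1)x-mk}}{(\Lambda^t-\zeta)^2}\,dt.$$
Replacing $x$ by $a$ in the integrands lowers the left side and raises the right side. With $y=\Lambda^{-t}$, it therefore suffices to show
$$\kappa\int_1^\infty\frac{e^{-mk}\,dy}{(\zeta y-1)^2}\ \ge\ \frac1\Lambda\int_0^{1/\Lambda}\frac{e^{-mk}\,dy}{(1-\zeta y)^2}.$$
For $v\ge1$, substitute on the left and on the right, respectively,
$$y_1(v)=\frac1\zeta+v\Big(1-\frac1\zeta\Big),\qquad y_2(v)=\frac1\zeta-v\Big(\frac1\zeta-\frac1\Lambda\Big).$$
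Each side becomes $[\zeta(\Lambda-\zeta)]^{-1}\int e^{-mk}v^{-2}\,dv$. The left integral runs over all $v\ge1$, and the right only over those with $y_2(v)>0$.

It remains to check that $k=y-1-w\log y$ is no larger at $y_1(v)$ than at $y_2(v)$. This says that the logarithmic mean
$$\frac{y_1-y_2}{\log y_1-\log y_2}=\int_0^1y_1^{\,z}\,y_2^{\,1-z}\,dz$$
is at most $w$. The integral is concave in $v$, since weighted geometric means are concave. It equals $1/\zeta\ge w$ at $v=0$ and equals $w$ at $v=1$. It is therefore at most $w$ for $v\ge1$. This proves (A.11) and Part (i).

**Part (ii).** For large $n$, consider a signal that displays $s$ with density $\lambda r(s)f_\omega(s)/n$ on $\{\ell\ge0\}$ and is blank otherwise. Take $n$ independent copies of it, and $n$ copies of its counterpart on $\{\ell<0\}$.

A blank has log-likelihood ratio $O(1/n)$, so each of these signals has a log-likelihood ratio with range at most $a+O(1/n)$. By the Poisson limit theorem, their total log-likelihood ratio converges in distribution to (2) in each state. Since $\gamma$ is continuous in $a$, Part (i) gives (4) at every $x>0$ that is not an atom of $L$. Both sides of (4) are left-continuous in $x$, so it holds for all $x>0$.

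**Part (iii).** The claim for the silence rule follows from (3). Under the tolerance-$j$ rule, $\Pr_1(N=j)=e^x\Pr_0(N=j)$ and $\nu_j/j\to1/w\in(1,\Lambda)$. By dominated convergence,
$$\frac{\beta}{\Pr_1(N=j)}=\sum_{i\ge1}\prod_{l=1}^i\frac{\nu_j}{\Lambda(j+l)}\to\frac1{\Lambda w-1},\qquad\frac{\alpha}{\Pr_0(N=j)}=\sum_{i=0}^j\prod_{l=0}^{i-1}\frac{j-l}{\nu_j}\to\frac1{1-w}.$$
Hence $\beta/(e^x\alpha)\to c$ by (A.1). ∎

### A.3 Proof of Proposition 2

Write $\bar\kappa=(1-\bar p)/\bar p$, $\gamma=\gamma(x)$ and $\eta=e^x\alpha$. Then $V=\mu(1-\beta+\bar\kappa\eta)$. A change of measure and Proposition 1 give, respectively,
$$\eta\le E_0\big[e^L\mathbf 1\{L\ge x\}\big]=1-\beta,\qquad1-\beta+\gamma\eta\le1.\tag{A.17}$$

**Part (i).** If $\bar\kappa\le\gamma$, then $V\le\mu$. If $\bar\kappa>\gamma$, then
$$(1+\gamma)\frac V\mu=(1+\bar\kappa)(1-\beta+\gamma\eta)-(\bar\kappa-\gamma)(1-\beta-\eta)\le1+\bar\kappa=\frac1{\bar p}.\tag{A.18}$$

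**Part (ii).** The stated condition is $\bar\kappa>\gamma$. If it holds, Proposition 1(iii) supplies a tolerance rule with $\beta<\bar\kappa\eta$, and hence $V>\mu$. If it fails, $V\le\mu$ by Part (i), and full recall gives $V\to\mu$ as $\lambda\to\infty$.

**Part (iii).** For $x\le x_\Lambda$, the silence rule attains the bound (A.18), by (3).

Conversely, equality in (A.18) requires $\eta=1-\beta>0$. Thus $L\le x$ almost surely, and $L=x$ with positive probability. Favorable signals must have zero recall intensity, since otherwise $L$ would be unbounded above. So $L$ is largest when nothing informative is recalled, and this largest value must be $x$. Therefore
$$\lambda\int_{\ell<0}r\,(f_0-f_1)=x,\qquad1-\beta=\exp\Big(-\lambda\int_{\ell<0}rf_1\Big).$$
Now $f_0-f_1\le(\Lambda-1)f_1$, with equality only at worst signals. Hence $1-\beta$ attains the required value $e^{-x/(\Lambda-1)}$ only under the silence rule.

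**Part (iv).** If $\mu\ge\frac12$ and $x\ge x_\Lambda$, Lemma 2(iii) gives
$$\bar\kappa=e^{-x}\,\frac{1-\mu}{\mu}\le e^{-x_\Lambda}<c=\gamma,$$
so $V^*=\mu$. This proves the first claim.

Since the silence rule's payoff never exceeds $V^*$, Parts (ii) and (iii) now give $V^*=\max\{\mu,(\mu/\bar p)e^{-x/(\Lambda-1)}\}$ for all $\mu\ge\frac12$. At $\mu=\frac12$ we have $e^x=\bar p/(1-\bar p)$, which yields (1). ∎

### A.4 Proof of Proposition 3

The proof adapts the exchange argument of Hoeffding (1956). Assume $V>0$, since otherwise there is nothing to prove.

*Step 1 (A compact problem).* Let $N_+$ and $N$ count the recalled favorable and unfavorable signals, with state-0 means $\nu_+$ and $\nu$. The persuasion event is $A=\{N_+-N\ge b\}$, where $b$ is the smallest integer value of $N_+-N$ at which (2) gives $L=x'\ge x$.

Replace $N_+$ by a sum of $n$ binary signals $B_i$ of weight $a$, as in Section A.2. Give them equal probabilities $\pi_i$ satisfying $\sum_i\log\psi_i(1)=\nu_+(\Lambda-1)$. This leaves $x'$ unchanged, and the payoff converges to $V$ as $n\to\infty$. Let
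$$\varphi(z)=\sum_j\varphi_jz^j=e^{\nu(1/z-1)}\prod_i(1-\pi_i+\pi_iz)$$
be the state-0 generating function of $\sum_iB_i-N$. The payoff is
$$W=\sum_{j\ge b}\varphi_j\big(1-\mu+\mu e^{x'}\Lambda^{j-b}\big).$$

Maximize $W$ over the compact set of $(\pi,\nu)$ that keep $\varphi(\Lambda)$, and hence $x'$, fixed. Absorb coordinates with $\pi_i\in\{0,1\}$ into $b$. At the maximum, $A$ has positive probability, and it is not certain because $x'>0$.

*Step 2 (Two moves).* Suppose $\varphi$ changes by $\varepsilon(z-1)(z-\Lambda)\sum_j\rho_jz^j$. The terms with $j\ge b$ cancel in $W$, so $W$ changes by a positive multiple of
$$\varepsilon(\rho_{b-2}-\xi\rho_{b-1}),\qquad\xi=\frac{\Lambda(1-\mu)+\mu e^{x'}}{1-\mu+\mu e^{x'}}.$$
Superscripts on $\varphi$ will indicate deleted coordinates.

First, raise a remaining $\pi_i$, and raise $\nu$ to keep $\varphi(\Lambda)$ fixed. The derivative of $\varphi$ along this move is
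$$\frac{1-\pi_i}{\psi_i(1)}\,(z-1)(z-\Lambda)\,\frac{\varphi^{(i)}(z)}{z}.$$
Optimality therefore requires
$$\varphi^{(i)}_{b-1}-\xi\varphi^{(i)}_b\le0.\tag{A.19}$$

Second, if two coordinates $i$ and $l$ remain, subtract $\varepsilon(z-1)(z-\Lambda)$ from the product of their factors. For small $\varepsilon>0$, the new quadratic has positive coefficients and is negative at the old roots. It thus has two negative roots and is again a product of two Bernoulli factors. So $\rho=\varphi^{(i,l)}$ satisfies $\rho_{b-2}\ge\xi\rho_{b-1}$.

*Step 3 (No coordinate remains).* Suppose at least two remain. Then
$$\varphi^{(i)}_{b-1}-\xi\varphi^{(i)}_b=\pi_l(\rho_{b-2}-\xi\rho_{b-1})+(1-\pi_l)(\rho_{b-1}-\xi\rho_b).$$
As a convolution of Bernoulli laws and a reflected Poisson law, $\rho$ is supported on an integer interval and is strictly log-concave there. Since $A$ is neither impossible nor certain, $\varphi^{(i)}_{b-1}>0$. Together with $\rho_{b-2}\ge\xi\rho_{b-1}$, this gives $\rho_{b-2}>0$.

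If $\rho_{b-1}=0$, then $\rho_b=0$. Otherwise $\rho_b<\rho_{b-1}^2/\rho_{b-2}\le\rho_{b-1}/\xi$. In both cases the displayed expression is positive, contradicting (A.19).

Suppose exactly one coordinate remains, so that $\varphi^{(i)}$ is the law of $-N$ and $b\le1$. If $b=1$, then (A.19) fails. If $b\le0$, then $\nu>0$ because $A$ is not certain, so the first move is feasible in both directions. Along it, the derivative of $W$ has the sign of $\nu-\xi(1-b)$, which is strictly increasing. An interior maximum is therefore impossible.

The maximizer thus uses only unfavorable signals, with $A=\{N\le j\}$ for some $j\ge0$ and $\nu\ge\nu_j$. Lowering $\nu$ to $\nu_j$ weakly raises the probability of $A$ in both states. Letting $n\to\infty$ gives $V\le\sup_jV_j$, where $V_j$ is the payoff of the tolerance-$j$ rule. This is the formula for $V^*$.

*Step 4 (A single rule suffices).* We have $V_j\to\mu$, so some $V_j\ge V$ unless $V=\mu>V_j$ for all $j$. In that remaining case, Proposition 2(ii) gives $\bar\kappa\le\gamma(x)$, and $V=\mu$ forces equality in (4) with $\bar\kappa=\gamma(x)$. Since $V_0<\mu$, it follows that $\bar\kappa=c$ and $x>x_\Lambda$.

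We show that equality in (4) is impossible when $x>x_\Lambda$. If it held, then $x'=x$, since otherwise (4) would fail at $x'$. Hold $b$ fixed and replace $(\nu_+,\nu)$ by $(\nu_+\Lambda^t,\nu\Lambda^{-t})$. The log-likelihood ratio at the boundary of $A$ becomes $x(t)=x-K(1+t)+K(t)$, where $K(t)=\log E_0e^{tL}$. By (4), the function $ce^{x(t)}\Pr_t(A)-\Pr_{1+t}(A^c)$ would have a local maximum at $t=0$. Here $\Pr_t$ is $\Pr_0$ tilted by $e^{tL}$. Using $ce^x\alpha=\beta$, its derivative at 0 equals
$$\beta\Big[K'(0)-K'(1)+\big(E_0[L\mid A]-K'(0)\big)-\big(E_1[L\mid A^c]-K'(1)\big)\Big]=\beta\big(E_0[L\mid A]-E_1[L\mid A^c]\big).$$
This is positive, a contradiction. ∎

### A.5 Proof of Proposition 4

**Part (i).** Take any manipulations $r_n$. Pass to a subsequence along which $nr_n(s)\to\rho(s)\in[0,\infty]$ for every $s$.

If $\rho(s)=\infty$ for some $s$, the recalled count of $s$ divided by $nr_n(s)$ converges in probability to $f_\omega(s)$. Since $s$ is informative, the DM learns the state, and the payoff tends to $\mu\le V^*$.

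Otherwise, in each state the vector of counts converges in total variation to independent Poisson variables with means $\rho(s)f_\omega(s)$. The likelihood ratio converges at every count vector of positive limiting probability. Hence the limit points of the payoff lie between $\Pr(L>x)$ and $\Pr(L\ge x)\le V^*$, where $L$ refers to the limiting Poisson experiment.

Every finite $\rho$ arises in this way, from $r_n=\rho/n$. It remains to check that the supremum of $\Pr(L>x)$ over Poisson manipulations is also $V^*$. Add an independent stream of worst signals with a small intensity. With probability close to one it produces no signal, and in that event it strictly raises $L$. This proves the claim.

**Part (ii).** Fix $x'>x$. Let $J$ take values in $\{0,\dots,H\}$ with $\Pr(J=j)\propto e^{-x'j}$, and let $M=\lfloor n^2\Lambda^{-J}\rfloor$. Retrieve one worst signal $s$ with probability $1/n$, and nothing else.

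A binomial law with success probability $p$ is within total variation distance $p$ of the Poisson law with the same mean (Barbour and Hall, 1984). So, given $(J,\omega)$, the recalled count is within $o(1)$ of a Poisson variable with mean $nf_0(s)\Lambda^{-(J+\omega)}$. This variable depends only on $J+\omega$ and reveals it as $n\to\infty$. The posterior therefore converges in probability to the posterior given $J+\omega$.

The likelihood ratio of $J+\omega$ is $0$ at the value $0$, equals $e^{x'}$ on $\{1,\dots,H\}$, and is infinite at $H+1$. Thus the payoff tends to $\mu+(1-\mu)\Pr(J\ge1)$. As $H\to\infty$ and $x'\downarrow x$, this tends to $\mu+(1-\mu)e^{-x}=\mu/\bar p$. ∎

### A.6 Proofs of Corollaries 1 and 2

Corollary 1 is Proposition 2(iv) together with (5).

For Corollary 2, let $x_q=(1-1/\Lambda)\log(1/q)$, so that the stated condition is $x\le x_q$. If it holds, the silence rule gives $1-\beta\ge\alpha\ge q$, by (3).

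Conversely, Lemma 1 gives $(1+c)^\Lambda>(1+1/\Lambda)^\Lambda>2\ge1/q$, so $x_q<x_\Lambda$. If $x>x_q$, let $x'=\min\{x,x_\Lambda\}>x_q$. Applying (A.17) at $x'$, every manipulation satisfies
$$\Pr\nolimits_0(L\ge x)\le\Pr\nolimits_0(L\ge x')\le\frac{e^{-x'}}{1+\gamma(x')}=e^{-x'\Lambda/(\Lambda-1)}<q.\qquad∎$$
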